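\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\bullet$}

\begin{document}

\title{Undirected Node-connectivity Augmentation and Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the problem of making an undirected graph $k$-node-connected with a minimum number of new edges includes matroid parity for all count matroids, among them graphic matroids and planar rigidity matroids. A converse is proved for a polynomially recognizable class of instances that contains those of the reduction. By using a theorem of B\'erczi and Frank on degree-specified simple digraphs, each instance of the class is transformed into an equivalent matroid parity problem. This gives a polynomial-time approximation scheme for the class, with $k$ part of the input. The complexity of the unrestricted problem is not settled.
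\end{abstract}

\section{Introduction}

Given a simple undirected graph $G$ on $n$ nodes and an integer $1\le k\le n-1$, let $\tau(G,k)$ denote the minimum number of new edges whose addition makes $G$ $k$-node-connected ({\bf $k$-connected}, for short). It is a long-standing open question whether $\tau(G,k)$ can be computed in polynomial time.

The directed counterpart is well understood. Frank and Jord\'an \cite{FJ} found a min-max formula and a polynomial algorithm, and B\'erczi and Frank \cite{BF} characterized the degree-specifications of simple $k$-connected augmentations. For undirected graphs, polynomial algorithms are due to Jackson and Jord\'an \cite{JJ} when $k$ is fixed, and to V\'egh \cite{Vegh} when $G$ is $(k-1)$-connected. The directed theorem yields a 2-approximation in general. Recently, Korhonen and Thorup \cite{KT} proved fixed-parameter tractability with respect to $k$ and the number of new edges together.

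Large values of $k$ lead to matching problems in the complement of $G$. The case $k=n-2$ is equivalent to maximum matching, and the case $k=n-3$ to maximum square-free 2-matching \cite{BK}. For the latter, Noguchi and Terao \cite{NT} have just given an approximation scheme. A matching problem also underlies V\'egh's theorem. One may therefore hope that the general problem is a combination of the directed theory with non-bipartite matching.

The goal of this paper is to show that matroid parity is involved as well. Suppose that the ground-set of a matroid $\mathcal N$ is partitioned into pairs. A set of pairs is a {\bf matching} of $\mathcal N$ if its union is independent, and $\nu(\mathcal N)$ denotes the largest size of a matching. Lov\'asz \cite{Lovasz} gave a polynomial algorithm for computing $\nu$ in linearly represented matroids. For matroids given by an oracle, exponentially many calls are needed \cite{JK,Lovasz}.

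Let $\ell\ge0$ be an integer and let $(Z,\mathcal E)$ be a hypergraph whose hyperedges have more than $\ell$ elements. In the {\bf count matroid} on $\mathcal E$ (see \cite{Frank}), a set $I$ is independent if
\begin{equation}\label{count}
|J|\le |\cup J|-\ell \quad\hbox{for every non-empty } J\subseteq I.
\end{equation}
For $\ell=0$ these are the loopless transversal matroids, and a graph with $\ell=1$ gives its graphic matroid. If each node of a graph is replaced by two copies, then $\ell=3$ gives the planar rigidity matroid.

\begin{theorem}\label{lower}
Let $\mathcal N$ be a count matroid whose ground-set $\mathcal E$ is partitioned into pairs. One can construct in polynomial time an integer $k$ and a graph $G$ of minimum degree $k-1$ for which
\[
\tau(G,k)=|\mathcal E|-\nu(\mathcal N).
\]
\end{theorem}

Thus a polynomial algorithm for $\tau$ would have to solve graphic matroid parity, and a min-max formula for $\tau$ would have to include one for that problem.

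To formulate the converse, let $H$ be the complement of $G$ and let $r:=n-k$. An orientation of $H$ is {\bf coherent} if, in every complete bipartite subgraph of $H$ with $r+1$ nodes and with at least two nodes in each class, all edges point from the same class to the other. The subgraphs need not be induced, and nothing is required of stars. We call $(G,k)$ {\bf orientable} if $H$ has a coherent orientation.

Every instance with $k\ge n-2$ is orientable. So are the instances where $H$ is bipartite, those where the subgraphs in the definition are pairwise edge-disjoint, and those constructed for Theorem~\ref{lower}. Orientability puts no bound on $k$, on $n-k$, or on the amount by which the connectivity is increased.

\begin{theorem}\label{upper}
Orientability can be decided in polynomial time. For every orientable instance $(G,k)$ there is a matroid $\mathcal N$ on $n(r-1)$ pairs, with a polynomial-time independence test, for which
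\begin{equation}\label{main}
\tau(G,k)=|E(H)|-\nu(\mathcal N).
\end{equation}
From a matching of $\mathcal N$ of size $j$, an augmenting edge-set of size $|E(H)|-j$ can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{ptas}
For every fixed $\varepsilon>0$, there is a polynomial algorithm that makes $G$ $k$-connected with at most $(1+\varepsilon)\tau(G,k)$ new edges whenever $(G,k)$ is orientable.
\end{theorem}

The proof of Theorem~\ref{upper} rests on the two directed theorems mentioned above. For Theorem~\ref{ptas} we also need the following result.

\begin{theorem}[Lee, Sviridenko, and Vondr\'ak \cite{LSV}]\label{lsv}
For every $\delta>0$ there is an integer $s$ with the following property. If a matching of a matroid $\mathcal N$ cannot be enlarged by deleting $i\le s$ pairs and adding $i+1$ pairs, then it has at least $(1-\delta)\nu(\mathcal N)$ pairs.
\end{theorem}

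The closest earlier works in method are those of Frank \cite{Frank03} and of Iwamasa, Kobayashi, and Takazawa \cite{IKT}. The first applies the Frank--Jord\'an theorem to forbidden complete subgraphs of bipartite graphs. The second replaces each forbidden subgraph of bounded size by its set of feasible degree-sequences, and obtains exact algorithms when these subgraphs do not overlap too much. Here the forbidden subgraphs may be large, exponentially many, and heavily overlapping, and they are all encoded in one matroid.

We emphasize what is not proved. We obtain neither an exact polynomial algorithm nor an {\bf NP}-hardness result for $\tau$, even in the orientable case. Orientability is also a real restriction: it fails already for $H=K_4$ and $r=3$. An approximation scheme for all graphs remains open. Section~\ref{nonlinear} describes two obstacles to an exact algorithm.

\subsection{Notions and notation}

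For a function $m$ and a finite set or family $X$, let $\widetilde m(X):=\sum[m(v):v\in X]$. Set difference is written $X-Y$, and $\chi_A$ is the characteristic function of $A$. An edge-set $M$ is identified with the spanning subgraph it forms, and $d_M$ is its degree function.

A {\bf biclique} of a graph is a pair $(P,Q)$ of disjoint non-empty node-sets such that every node of $P$ is adjacent to every node of $Q$. Its edges are those between $P$ and $Q$. For a fixed positive integer $r$, the {\bf excess} of $(P,Q)$ is
\[
p(P,Q):=|P|+|Q|-r.
\]
A graph is {\bf free} if it has no biclique of positive excess, or equivalently, none with exactly $r+1$ nodes. In a free graph every degree is at most $\Delta:=r-1$.

A graph on $n\ge k+1$ nodes fails to be $k$-connected exactly when it has two disjoint non-empty sets with no edge between them and with fewer than $k$ nodes outside them. Hence, for $r=n-k$ and $F\subseteq E(H)$,
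\begin{equation}\label{compl}
\hbox{$G+F$ is $k$-connected if and only if $H-F$ is free.}
\end{equation}

\section{Count matroids}

\begin{proof}[Proof of Theorem~\ref{lower}]
We may assume that $\mathcal E\ne\emptyset$. Denote the mate of $e\in\mathcal E$ by $e'$. Let $U=\{u_e:e\in\mathcal E\}$ be a set of new nodes. For each $e\in\mathcal E$, let $L_e$ be a further set of $|e|-\ell-1$ new nodes. Put $W:=Z\cup U\cup\bigcup_e L_e$.

We define the complement $H$ of $G$ on the node-set $\mathcal E\cup W$. The set $W$ is stable in $H$, and the set of neighbours of $e\in\mathcal E$ is
\[
\{e'\}\cup U\cup(Z-e)\cup L_e.
\]
Let
\[
r:=|U|+|Z|-\ell,\qquad k:=n-r=|\mathcal E|+\ell+\sum_e|L_e|.
\]
Each node of $\mathcal E$ has degree $r$ in $H$, while each node of $W$ has degree at most $|\mathcal E|<r$. Therefore the minimum degree of $G$ is $k-1$.

\begin{claim}\label{shape}
One class of every biclique of $H$ is a subset of $\mathcal E$. If this class $J$ has at least two elements, then the other class is a subset of $U\cup(Z-\cup J)$.
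\end{claim}

\begin{proof}
As $W$ is stable, it cannot meet both classes. A node of $\mathcal E$ or of a set $L_e$ has only one neighbour in $\mathcal E$, so it is not a common neighbour of $J$. A node of $\cup J$ is not a common neighbour of $J$ either.
\end{proof}

We first prove $\tau(G,k)\ge|\mathcal E|-\nu(\mathcal N)$. Let $F\subseteq E(H)$ be an augmenting edge-set, and let $I$ consist of the nodes of $\mathcal E$ that are not joined to $W$ by $F$. For a non-empty $J\subseteq I$, the pair $(J,\,U\cup(Z-\cup J))$ is a biclique of the free graph $H-F$. Thus $|J|+|U|+|Z|-|\cup J|\le r$, which is \eqref{count}. So $I$ is independent, and it includes at most $\nu(\mathcal N)$ pairs.

Every node of $\mathcal E$ has degree $k-1$ in $G$ and is therefore incident to $F$. In particular, $ee'\in F$ for each $e\in I$. It follows that a pair included in $I$ is incident to an edge of $F$, and that every other pair is incident to at least two. No edge of $H$ is incident to two different pairs. Since there are $|\mathcal E|/2$ pairs, we get $|F|\ge|\mathcal E|-\nu(\mathcal N)$.

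To see the reverse inequality, let $I$ be the union of a maximum matching of $\mathcal N$, and let
\[
F:=\{ee':e\in I\}\cup\{eu_e:e\in\mathcal E-I\}.
\]
Then $|F|=|\mathcal E|-\nu(\mathcal N)$. Consider a biclique $(J,Q)$ of $H-F$, where $J\subseteq\mathcal E$ may be assumed by Claim~\ref{shape}. If $|J|=1$, then $|Q|\le r-1$, as $F$ covers each node of $\mathcal E$. If $|J|\ge2$, then $Q$ lies in $U\cup(Z-\cup J)$ and misses $u_e$ for every $e\in J-I$. Hence
\[
|J|+|Q|\le |J\cap I|+|U|+|Z|-|\cup J|.
\]
Here $|J\cap I|\le|\cup J|-\ell$. This follows from \eqref{count} when $J\cap I\ne\emptyset$, and otherwise from the fact that each hyperedge has more than $\ell$ elements. So $|J|+|Q|\le r$ in every case, and $G+F$ is $k$-connected by \eqref{compl}.
\end{proof}

\begin{remark}
By Claim~\ref{shape}, we obtain a coherent orientation by directing the edges between $\mathcal E$ and $W$ toward $W$ and the edges $ee'$ arbitrarily. Note also that the proof remains valid if further nodes are added to $U$, and that this does not change $k$. So matroid parity remains a special case even when $n$ is required to exceed a given polynomial in $k$.
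\end{remark}

\section{Degree-sequences of free bipartite graphs}

\subsection{Directed augmentation: known results}

Let $D_0$ be a simple digraph on $N$ nodes, where oppositely directed arcs are allowed, and let $1\le r\le N-1$. A pair $(P,Q)$ of disjoint non-empty node-sets is {\bf one-way} if no arc of $D_0$ goes from $P$ to $Q$. The digraph is $(N-r)$-connected if and only if $p(P,Q)\le0$ for every one-way pair. A family of pairs is {\bf independent} if $P\cap P'=\emptyset$ or $Q\cap Q'=\emptyset$ for any two of its members $(P,Q)$ and $(P',Q')$. In \cite{BF}, the pair $(P,Q)$ appears as the bi-set whose inner set is $Q$ and whose outer set is the complement of $P$.

\begin{theorem}[Frank and Jord\'an \cite{FJ}]\label{fj}
The minimum number of new arcs making $D_0$ $(N-r)$-connected is the maximum of $\widetilde p(\mathcal F)$ over the independent families $\mathcal F$ of one-way pairs. It can be computed in polynomial time.
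\end{theorem}

\begin{theorem}[B\'erczi and Frank \cite{BF}]\label{bf}
Let $m_o$ and $m_i$ be non-negative integer-valued functions on the nodes, both of total sum $\gamma$. There is a digraph $D$ with out-degree function $m_o$ and in-degree function $m_i$ such that $D_0+D$ is simple and $(N-r)$-connected if and only if
\begin{equation}\label{bfcond}
\widetilde p(\mathcal F)+\widetilde m_o(Z_o)+\widetilde m_i(Z_i)-\bar d(Z_o,Z_i)\le\gamma
\end{equation}
for all node-sets $Z_o,Z_i$ and every independent family $\mathcal F$ of one-way pairs $(P,Q)$ with $P\cap Z_o=Q\cap Z_i=\emptyset$. Here $\bar d(Z_o,Z_i)$ counts the ordered pairs $uv$ of distinct nodes with $u\in Z_o$ and $v\in Z_i$ that are not arcs of $D_0$.
\end{theorem}

\subsection{The polymatroid of a bipartite graph}

Let $B=(S,T;A)$ be a simple bipartite graph with $N>r$ nodes. Its bicliques $(P,Q)$ are written so that $P\subseteq S$ and $Q\subseteq T$. For $X\subseteq S$ and $Y\subseteq T$, let $A(X,Y)$ be the set of edges between $X$ and $Y$, and let
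\[
\mu(X,Y):=\max\{|M|: M\subseteq A(X,Y),\ M\hbox{ is free}\}.
\]

For $A'\subseteq A$, let $D(A')$ arise from the complete digraph on $S\cup T$ by deleting, for each edge of $A'$, the corresponding arc from $S$ to $T$. The one-way pairs of $D(A')$ are the bicliques of $A'$, and two of them are independent exactly when they are edge-disjoint. In particular, $D(A')$ is $(N-r)$-connected if and only if $A'$ is free. Theorem~\ref{fj}, applied to $D(A(X,Y))$, shows that $\mu$ is computable in polynomial time and that
\begin{equation}\label{mu}
|A(X,Y)|-\mu(X,Y)=\max\{\widetilde p(\mathcal F):\mathcal F\hbox{ is a family of edge-disjoint bicliques of }A(X,Y)\}.
\end{equation}

The next lemma is proved by the uncrossing technique of \cite{FJ}, after a trimming step.

\begin{lemma}\label{submod}
For $X_1,X_2\subseteq S$ and $Y_1,Y_2\subseteq T$,
\[
\mu(X_1,Y_1)+\mu(X_2,Y_2)\ge\mu(X_1\cap X_2,Y_1\cup Y_2)+\mu(X_1\cup X_2,Y_1\cap Y_2).
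\]
\end{lemma}

\begin{proof}
Let $A_j:=A(X_j,Y_j)$ for $j=1,2$, and let
\begin{align*}
A_\wedge&:=A(X_1\cap X_2,Y_1\cup Y_2), & C_1&:=A(X_1-X_2,Y_1-Y_2),\\
A_\vee&:=A(X_1\cup X_2,Y_1\cap Y_2), & C_2&:=A(X_2-X_1,Y_2-Y_1).
\end{align*}
By checking the possible positions of an edge, we obtain
\begin{equation}\label{chi}
\chi_{A_1}+\chi_{A_2}=\chi_{A_\wedge}+\chi_{A_\vee}+\chi_{C_1}+\chi_{C_2}.
\end{equation}
Let $\mathcal F_j$ attain the maximum in \eqref{mu} for $(X_j,Y_j)$. Call a family of bicliques, with repetitions allowed, {\bf admissible} if each edge $a$ belongs to at most $\chi_{A_\wedge}(a)+\chi_{A_\vee}(a)$ of its members.

\begin{claim}\label{trim}
There is an admissible family $\mathcal F$ with $\widetilde p(\mathcal F)\ge\widetilde p(\mathcal F_1)+\widetilde p(\mathcal F_2)-|C_1|-|C_2|$.
\end{claim}

\begin{proof}
Suppose that $(P,Q)\in\mathcal F_1$ has an edge in $C_1$. It then has $c:=|P-X_2|\,|Q-Y_2|\ge1$ such edges. If $P\cap X_2\ne\emptyset$, replace it by $(P\cap X_2,Q)$. Otherwise, if $Q\cap Y_2\ne\emptyset$, replace it by $(P,Q\cap Y_2)$. In both cases the excess drops by at most $c$. If both intersections are empty, delete the member. Its excess is at most $|P|+|Q|-1\le|P||Q|=c$.

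The members of $\mathcal F_1$ are edge-disjoint, so the total loss is at most $|C_1|$. The new members are edge-disjoint bicliques of $A_1-C_1$. Treat $\mathcal F_2$ in the same way. By \eqref{chi}, the two resulting families together form an admissible family.
\end{proof}

Write $(P,Q)\preceq(P',Q')$ if $P\subseteq P'$ and $Q\supseteq Q'$. If two incomparable members $(P,Q)$ and $(P',Q')$ of $\mathcal F$ share an edge, replace them by the bicliques $(P\cap P',Q\cup Q')$ and $(P\cup P',Q\cap Q')$. The total excess is unchanged. Identity \eqref{chi}, applied to these two members, shows that the family remains admissible. The sum of $(|P|-|Q|)^2$ over the members strictly increases, so after finitely many steps any two members sharing an edge are comparable. We order identical copies arbitrarily, which makes $\mathcal F$ a poset.

Call a member {\bf low} if it is a biclique of $A_\wedge$, and {\bf high} if it is a biclique of $A_\vee$. It may be both.

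\begin{claim}\label{levels}
Every member is low or high. If one member precedes another, then the first is low and the second is high. There is no chain of three members.
\end{claim}

\begin{proof}
All edges of a member $(P,Q)$ lie in $A_\wedge\cup A_\vee$, so $P\subseteq X_1\cup X_2$ and $Q\subseteq Y_1\cup Y_2$. No edge of $A_\wedge\cup A_\vee$ joins a node outside $X_1\cap X_2$ to a node outside $Y_1\cap Y_2$. Hence $P\subseteq X_1\cap X_2$ or $Q\subseteq Y_1\cap Y_2$, which proves the first statement.

If $(P,Q)$ precedes $(P',Q')$, then the edges between $P$ and $Q'$ belong to both, and hence to $A_\wedge\cap A_\vee$. Thus $P\subseteq X_1\cap X_2$ and $Q'\subseteq Y_1\cap Y_2$, which proves the second statement. These edges would also belong to any member between the two, contrary to admissibility.
\end{proof}

Let $\mathcal F_\wedge$ consist of the minimal members that are low, and let $\mathcal F_\vee$ consist of the remaining ones. By Claim~\ref{levels}, every member of $\mathcal F_\vee$ is high. Moreover, a member preceding another is low and minimal, so it belongs to $\mathcal F_\wedge$. Therefore both families are antichains, and each consists of edge-disjoint bicliques. By \eqref{mu}, \eqref{chi} and Claim~\ref{trim}, the right-hand side in the lemma is at most
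\[
|A_\wedge|+|A_\vee|-\widetilde p(\mathcal F)\le|A_1|+|A_2|-\widetilde p(\mathcal F_1)-\widetilde p(\mathcal F_2)=\mu(X_1,Y_1)+\mu(X_2,Y_2).\qedhere
\]
\end{proof}

For $R\subseteq S\cup T$, define
\begin{equation}\label{b}
b(R):=\mu(R\cap S,\,T-R)+\Delta\,|R\cap T|.
\end{equation}
By Lemma~\ref{submod}, $b$ is submodular, and clearly $b(\emptyset)=0$. Deleting a node from a free graph removes at most $\Delta$ edges. It follows that $b$ is non-decreasing and is at most $\Delta$ on singletons. So $b$ is a polymatroid function. An {\bf integral base} of $b$ is an integer vector $x$ on $S\cup T$ with $\widetilde x(R)\le b(R)$ for every $R$, and with equality for $R=S\cup T$.

\begin{lemma}\label{bases}
An integer vector $x$ is an integral base of $b$ if and only if there is a free $M\subseteq A$ with $x=d_M$ on $S$ and $x=\Delta-d_M$ on $T$. Such an $M$ can be computed from $x$ in polynomial time.
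\end{lemma}

\begin{proof}
Let $m:=x$ on $S$ and $m:=\Delta-x$ on $T$. By writing $R=X\cup(T-Y)$, we see that $x$ is an integral base precisely when $\widetilde m(S)=\widetilde m(T)$ and
\begin{equation}\label{degree}
\widetilde m(X)-\widetilde m(T-Y)\le\mu(X,Y)\quad\hbox{for all }X\subseteq S,\ Y\subseteq T.
\end{equation}
If $m=d_M$ for a free $M$, then $\widetilde m(S)=\widetilde m(T)$, and the left-hand side of \eqref{degree} is at most $|M\cap A(X,Y)|\le\mu(X,Y)$.

Conversely, let $x$ be an integral base. By applying \eqref{degree} to $(\{v\},T)$ for $v\in S$ and to $(S,\{v\})$ for $v\in T$, we get $m\le d_A$. We use Theorem~\ref{bf} with $D_0:=D(A)$. Let $m_o$ be $d_A-m$ on $S$ and zero on $T$, and let $m_i$ be $d_A-m$ on $T$ and zero on $S$. Then $\gamma=|A|-\widetilde m(S)$.

The nodes of $Z_o\cap T$ and of $Z_i\cap S$ have no effect on \eqref{bfcond}. So we may take $Z_o=S-X$ and $Z_i=T-Y$ with $X\subseteq S$ and $Y\subseteq T$. By \eqref{mu}, the largest possible value of $\widetilde p(\mathcal F)$ is $|A(X,Y)|-\mu(X,Y)$. Since
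\[
|A(X,Y)|+|A(S-X,T)|+|A(S,T-Y)|-|A(S-X,T-Y)|=|A|,
\]
condition \eqref{bfcond} becomes
\[
|A|-\mu(X,Y)-\widetilde m(S-X)-\widetilde m(T-Y)\le|A|-\widetilde m(S),
\]
and this is \eqref{degree}. Hence the digraph $D$ of Theorem~\ref{bf} exists. As $D_0+D$ is simple, the arcs of $D$ correspond to distinct edges of $A$. The remaining edges of $A$ form a free graph with degree function $m$.

We can test whether $x$ is an integral base by minimizing the submodular function $b-\widetilde x$, which takes polynomial time \cite{Schrijver}. The same test applies to every spanning subgraph of $B$. Go through the edges of $B$, and delete an edge whenever the remaining graph still has a free subgraph with degree function $m$. At the end, every remaining edge belongs to every such subgraph, so the remaining edges form the required $M$.
\end{proof}

\section{Orientable instances}

\subsection{Preparations}

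We return to the graph $G$ on node-set $V$, with complement $H$ and $r=n-k$.

\begin{lemma}\label{recognize}
In polynomial time, one can find a coherent orientation of $H$ or decide that none exists.
\end{lemma}

\begin{proof}
For $r\le2$ every orientation is coherent, so let $r\ge3$. Call a biclique $(P,Q)$ of $H$ with $|P|=|Q|=2$ {\bf relevant} if there is a biclique $(P',Q')$ with $r+1$ nodes such that $P\subseteq P'$ and $Q\subseteq Q'$. This holds exactly when $P$ and $Q$ can be separated in $G$ by deleting fewer than $k$ nodes outside $P\cup Q$. So relevance can be tested by a flow computation.

If both classes of a biclique have at least two nodes, then any two of its edges lie in a common sub-biclique with two nodes in each class. Hence an orientation is coherent if and only if the four edges of each relevant biclique point from the same class to the other. With one binary variable for the direction of each edge, these requirements form a system of $O(n^4)$ linear equations modulo~2.
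\end{proof}

Fix a coherent orientation. Let $S:=\{v^+:v\in V\}$ and $T:=\{v^-:v\in V\}$. Define $B=(S,T;A)$ by taking the edge $u^+v^-$ for each edge of $H$ that is directed from $u$ to $v$. For $M\subseteq E(H)$, let $M^B$ be the corresponding subset of $A$, and let $d^+_M$ and $d^-_M$ be the out-degree and in-degree functions of $M$.

\begin{lemma}\label{split}
A set $M\subseteq E(H)$ is free if and only if $M^B$ is free and $d^+_M(v)+d^-_M(v)\le\Delta$ for every $v\in V$.
\end{lemma}

\begin{proof}
Since $B$ has no edge $v^+v^-$, a biclique of $M^B$ gives a biclique of $M$ with the same number of nodes. This and the degree bound for free graphs prove necessity.

For sufficiency, suppose that $M$ has a biclique with $r+1$ nodes. If one of its classes is a singleton, then that node has degree greater than $\Delta$. Otherwise, by coherence, the biclique corresponds to a biclique of $M^B$ with $r+1$ nodes.
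\end{proof}

\subsection{The reduction to matroid parity}

\begin{proof}[Proof of Theorem~\ref{upper}]
The first statement is Lemma~\ref{recognize}. Let $b$ be the polymatroid function \eqref{b} of $B$. Replace each node of $S\cup T$ by $\Delta$ copies. For a set $I$ of copies, let $x_I(w)$ be the number of copies of $w$ in $I$. Declare $I$ independent if
\[
\widetilde x_I(R)\le b(R)\quad\hbox{for every }R\subseteq S\cup T.
\]
This is the standard construction of a matroid $\mathcal N$ from an integral polymatroid, and $I$ is a basis of $\mathcal N$ if and only if $x_I$ is an integral base of $b$ (see \cite[Chapter~44]{Schrijver}). Independence can be tested by submodular function minimization. For $v\in V$ and $1\le i\le\Delta$, we pair the $i$-th copy of $v^+$ with the $i$-th copy of $v^-$, and call this a {\bf pair at $v$}.

\begin{claim}\label{pairs}
Let $\mathcal P$ be a set of pairs, and let $c(v)$ be the number of its pairs at $v$. Then $\mathcal P$ is a matching of $\mathcal N$ if and only if $H$ has a free subgraph $M$ with $d^+_M=c$.
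\end{claim}

\begin{proof}
Suppose that $M$ exists. By Lemmas~\ref{split} and~\ref{bases}, the vector defined by $x(v^+):=d^+_M(v)$ and $x(v^-):=\Delta-d^-_M(v)$ is an integral base of $b$. Both values are at least $c(v)$, since $d^+_M(v)+d^-_M(v)\le\Delta$. Hence the union of $\mathcal P$ is independent.

Conversely, let $\mathcal P$ be a matching, and extend its union to a basis of $\mathcal N$. Lemma~\ref{bases} provides $K\subseteq E(H)$ such that $K^B$ is free and
\[
d^+_K(v)\ge c(v),\qquad \Delta-d^-_K(v)\ge c(v)\qquad(v\in V).
\]
Form $M$ by keeping exactly $c(v)$ of the edges of $K$ leaving $v$, for each $v\in V$. Then $M^B$ is free and $d^+_M(v)+d^-_M(v)\le c(v)+d^-_K(v)\le\Delta$. By Lemma~\ref{split}, $M$ is free.
\end{proof}

In Claim~\ref{pairs} we have $|M|=\widetilde c(V)=|\mathcal P|$. So $\nu(\mathcal N)$ is the maximum size of a free subgraph of $H$, and \eqref{main} follows from \eqref{compl}. The construction of $M$ from $\mathcal P$ takes polynomial time by Lemma~\ref{bases}, and $E(H)-M$ is the required augmenting edge-set.
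\end{proof}

\subsection{The approximation scheme}

A nearly maximum matching of $\mathcal N$ need not give a nearly minimum augmentation, because $\nu(\mathcal N)$ may be far larger than $\tau(G,k)$. We therefore apply Theorem~\ref{lsv} to a contraction of $\mathcal N$.

\begin{proof}[Proof of Theorem~\ref{ptas}]
Let $s$ be given by Theorem~\ref{lsv} for $\delta:=\varepsilon/(1+\varepsilon)$. Starting from the empty matching of $\mathcal N$, delete $i\le s$ pairs and add $i+1$ pairs as long as this can be done so that the result is a matching. For fixed $\varepsilon$, the procedure takes polynomial time. Let $\mathcal P$ be the final matching, let $M$ be the free subgraph obtained from it by Claim~\ref{pairs}, and output $F:=E(H)-M$.

Let $M^*$ be a largest free subgraph of $H$, and write $\tau:=\tau(G,k)=|E(H)-M^*|$. At each node $v$, choose $d^+_{M^*}(v)$ pairs, using as many pairs of $\mathcal P$ as possible. By Claim~\ref{pairs}, the chosen pairs form a matching $\mathcal P^*$. Furthermore,
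\begin{equation}\label{close}
|\mathcal P-\mathcal P^*|=\sum_{v\in V}\max\{0,\ d^+_M(v)-d^+_{M^*}(v)\}\le|M-M^*|\le\tau.
\end{equation}

Contract the union of $\mathcal P\cap\mathcal P^*$ in $\mathcal N$. In the contracted matroid, both $\mathcal P-\mathcal P^*$ and $\mathcal P^*-\mathcal P$ are matchings. The first satisfies the hypothesis of Theorem~\ref{lsv}, since an exchange enlarging it would also enlarge $\mathcal P$. Therefore $|\mathcal P^*-\mathcal P|\le(1+\varepsilon)|\mathcal P-\mathcal P^*|$. Together with \eqref{close}, this gives
\[
|F|-\tau=|\mathcal P^*|-|\mathcal P|\le\varepsilon\,|\mathcal P-\mathcal P^*|\le\varepsilon\tau.\qedhere
\]
\end{proof}

\section{Non-linear matroids}\label{nonlinear}

Count matroids are linear, so one may ask whether Lov\'asz's algorithm turns Theorem~\ref{upper} into an exact algorithm. It does not apply directly.

\begin{theorem}\label{vamos}
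There is an orientable instance whose matroid $\mathcal N$ has the V\'amos matroid as a minor. In particular, this matroid is not linear over any field.
\end{theorem}

\begin{proof}
Let $r=3$, and let $H$ be the four-cycle with classes $\{u,v\}$ and $\{y,z\}$, directed from the first class to the second. Then $\Delta=2$. The copies of $y^+,z^+$ are loops of $\mathcal N$, and the copies of $u^-,v^-$ are coloops. Delete all of these. By Lemma~\ref{bases}, the bases of the remaining matroid on eight elements are described by the vectors
\[
\bigl(d_M(u),\ d_M(v),\ 2-d_M(y),\ 2-d_M(z)\bigr),
\]
where $M$ runs over the 15 proper subsets of $E(H)$. The two perfect matchings give the same vector, and there is no other coincidence. So we get 14 of the 19 vectors in $\{0,1,2\}^4$ with sum~4. The missing ones are
\[
(2,2,0,0),\quad(2,0,2,0),\quad(2,0,0,2),\quad(0,2,2,0),\quad(0,2,0,2),
\]
as the first would need the whole cycle and the others would need parallel edges. Thus the matroid has rank four, its elements form four couples, and its only dependent four-element sets are five of the six unions of two couples. This is the V\'amos matroid, which is not linear over any field (see \cite{Oxley}).
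\end{proof}

Another natural plan is to seek an undirected version of the abstract covering theorem of \cite{FJ}, from which Theorems~\ref{fj} and~\ref{bf} are derived. The counting argument of Theorem~\ref{lower} shows that such a version would include parity for arbitrary matroids. We record this without any claim of novelty.

\begin{remark}
Let $\mathcal N$ be a matroid with rank function $\rho$ on a set $\mathcal E$ partitioned into pairs $\{e,e'\}$, and let $u$ be a new element. On the pairs of disjoint non-empty subsets of $\mathcal E\cup\{u\}$, define a function $q$ with $q(P,Q)=q(Q,P)$ by
\[
q(\{u\},J):=|J|-\rho(J),\qquad q(\{e\},\{u,e'\}):=1,
\]
and let it be zero elsewhere. Suppose that two pairs of positive value are neither independent nor comparable. Then they have the form $(\{u\},J)$ and $(\{u\},J')$, or both have the reverse form. For these, the supermodular inequality follows from the submodularity of $\rho$. Hence $q$ is positively crossing supermodular in the sense of \cite{BF}.

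Suppose that an undirected edge-set $F$ has at least $q(P,Q)$ edges between $P$ and $Q$ for every pair. The elements not joined to $u$ by $F$ form an independent set, and each of them is joined to its mate. As before, $|F|\ge|\mathcal E|-\nu(\mathcal N)$. Equality is attained by joining the mates in a maximum matching and joining every other element to $u$. By \cite{JK,Lovasz}, computing the minimum therefore takes exponentially many evaluations of $q$ in the worst case. An exact polynomial algorithm for $\tau(G,k)$ must use more than the symmetry and supermodularity of the requirements.
\end{remark}

\end{document}
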